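\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\idle}{\mathrm{idle}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bone}{\mathbf{1}}

\title{Weighted Flow Time Admits a Constant-Competitive\\ Algorithm in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No online algorithm for preemptive weighted flow time is $O(1)$-competitive on a single machine, whether deterministic (Bansal and Chan, 2009) or randomized (Lindermayr, 2026). On two machines the competitive ratio is polynomial in the number of jobs. We prove that both barriers disappear when the jobs arrive in random order. An adversary chooses $n$ release times and $n$ jobs, and the two are matched uniformly at random. In this model, Highest Density First with densities rounded to powers of two is $O(1)$-competitive on one machine and $O(m)$-competitive on $m$ identical or related machines. It needs no extra speed and no advance information, and there is no assumption on the load, the sizes, or the weights. The bound is tight: every algorithm has ratio $\Omega(m)$ on identical machines, even for unit weights. On two unrelated machines the ratio is unbounded. The upper bound extends to jobs whose sizes are known only in distribution. In particular, a rounded Gittins policy is within a factor $O(m)$ of optimal in every $m$-server queue with i.i.d.\ jobs, for any arrival process that is independent of the jobs.
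\end{abstract}

\section{Introduction}

Weighted flow time is a standard measure of how well a system serves requests that appear over time~\cite{PST04}. A job~$j$ appears at its release time~$r_j$ and reveals its size~$p_j$ and its weight~$w_j$. The scheduler may preempt jobs and, if it has several machines, move them between machines. It pays $\sum_jw_j(C_j-r_j)$, where $C_j$ is the completion time of~$j$. An online scheduler does not see jobs before their release, and its cost is compared with that of the best schedule in hindsight.

For one machine and equal weights, Shortest Remaining Processing Time (SRPT) loses nothing in this comparison~\cite{Sch68}. For general weights, the best known ratio is logarithmic in the range of the weights, sizes, or densities $w_j/p_j$~\cite{BD07,AT18}. Bansal and Chan~\cite{BC09} ruled out a constant ratio for deterministic algorithms, and Lindermayr~\cite{Lin26} recently did so for randomized algorithms. His bound even applies to an algorithm that is told the whole sequence of jobs, and for which only the interarrival times are slightly uncertain.

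Additional machines make matters worse. On $m\ge2$ identical machines with $n$ jobs, the optimal ratio for unit weights is $\Theta(\log(n/m))$~\cite{LR07}, and for general weights it is $\Omega((n/m)^{1/4})$~\cite{CKZ01}. Both lower bounds allow randomization. The usual remedy is to give the algorithm faster machines than the optimum. For instance, Highest Density First (HDF) is $O(1/\varepsilon)$-competitive on a machine of speed $1+\varepsilon$~\cite{BLMP06}. Such a guarantee says little about a system that runs close to its capacity, where a small change in speed can change the cost by a large factor.

The other standard relaxation in online algorithms is to let the adversary choose the input but not its order~\cite{GS20}. For flow time, this leaves the adversary a lot of power. It can use any number of size and weight scales, and through the release times it can create bursts, overload, idle periods, and long streams that load the machines exactly to capacity. We are not aware of any earlier improvement over the adversarial bounds in this model.

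\subsection{Our Results}

An \emph{input} consists of $n$ release times, called \emph{slots}, and $n$ jobs. A uniformly random bijection~$\pi$ assigns the jobs to the slots. An algorithm~$A$ is \emph{$\rho$-competitive in random order} if $\E[F_A(\pi)]\le\rho\cdot\E[\OPT(\pi)]$ for every input, where $F_A(\pi)$ is its cost and $\OPT(\pi)$ is the offline optimum under the same assignment.

Our algorithm is \emph{Rounded HDF}. The \emph{class} of job~$j$ is the largest power of two that is at most $w_j/p_j$. The algorithm orders the released, unfinished jobs by decreasing class and, within a class, by release time. It runs the $i$th job of this order on the $i$th fastest machine.

\begin{theorem}\label{thm:main}
Rounded HDF is $O(1)$-competitive in random order for weighted flow time on a single machine. More generally, it is $O(m)$-competitive in random order on $m$ machines with arbitrary speeds.
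\end{theorem}

The algorithm is deterministic and knows neither~$n$, nor the slots, nor the set of jobs. The theorem covers i.i.d.\ jobs from an unknown distribution at adversarial times. It also covers adversarial jobs whose release times are i.i.d.\ from an unknown distribution. Both are mixtures of random-order inputs. Together with~\cite{Lin26}, this shows that the order is what makes the single-machine problem hard. A known adversarial order with almost known release times admits no constant ratio, whereas a random order with unknown adversarial release times does.

The dependence on~$m$ is optimal, and the theorem does not extend to machines whose speed depends on the job.

\begin{theorem}\label{thm:lower}
On $m$ identical machines, every randomized online algorithm has ratio $\Omega(m)$ in random order. On two unrelated machines, no randomized online algorithm has a bounded ratio in random order. Both statements hold even if all weights are~$1$ and the set of jobs is known in advance.
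\end{theorem}

The random-order ratio on identical or related machines is therefore $\Theta(m)$, with or without weights. In the adversarial model, weights separate a logarithmic ratio from a polynomial one.

The upper bound does not need exact sizes. Suppose that each job reveals only its weight and the distribution of its size. The sizes are independent of each other and of~$\pi$, and each has finite mean and is bounded away from zero. A \emph{policy} learns about the size of a job only by processing it.

\begin{theorem}\label{thm:stochastic}
On $m$ machines with arbitrary speeds, there is an online policy whose expected weighted flow time in random order is at most $O(m)$ times that of any policy, including policies that know the slots and the assignment in advance.
\end{theorem}

The policy is a rounded, monotone version of the Gittins policy. In the language of queueing theory, it is an $O(m)$-approximation for the expected total holding cost of any number of arrivals to a G/GI/$m$ queue with heterogeneous servers. The arrival process may be arbitrary, as long as it is independent of the jobs.

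Our results do not narrow the gap between the bounds for adversarial order. The constants in our proofs are large, and we have not tried to reduce them.

\subsection{Technical Overview}

We compare the algorithm with a \emph{pooled machine} that has the combined speed of all machines. For a density threshold~$d$, let $V_d(t)$ be the unfinished work of the pooled machine when it receives only the jobs of class at least~$d$. The sum $\frac12\sum_dd\int V_d$ is a classical fractional lower bound on the optimum. We treat each threshold separately.

\paragraph{Leftover jobs.}
The algorithm exceeds the fractional bound for two reasons. It pays in full for jobs that it has started, and it falls behind the pooled machine when it has fewer than~$m$ jobs to run. At any time, each effect is caused by at most~$m$ jobs per threshold. In adversarial order, a long stream of small jobs can make these few jobs dominate the cost. In random order, a long stream tends to contain large jobs of its own, and those delay the pooled machine as well. The difficulty is to prove this for arbitrary slots and arbitrarily rare jobs, when concentration bounds are not available and the expected cost may come from unlikely events.

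\paragraph{Loaded windows.}
For a time~$t$ and a size scale~$\lambda$, we take the longest interval ending at~$t$ in which the released work falls short of the capacity by at most $10m\lambda$. We count the jobs of size at least~$\lambda$ in this window, up to a maximum of~$m$. A deterministic argument shows that these counts pay for all leftover jobs. Because the window is the \emph{longest} such interval, permuting the jobs inside it does not move it. We may therefore condition on the window and its jobs, however unlikely they are, and their order is still uniform.

\paragraph{Exchange.}
Suppose that the count is~$q$ and that the pooled machine rarely has a backlog of order~$\lambda$ in the window. The window has little idle time, so it splits into $O(m)$ parts, none of which has enough idle time to absorb a job of size~$\lambda$. We exchange $q$ large jobs with small jobs that are sampled in proportion to their \emph{size}. However the slots are spaced, this spreads the large jobs evenly over the busy time. With constant probability, it creates a backlog during an $\Omega(q/m)$ fraction of the window. The exchange preserves the uniform distribution, so such a backlog had constant probability to begin with.

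\paragraph{Covering.}
Windows of different times overlap and have very different lengths. A Vitali-type selection, which prefers large counts and then large lengths, charges each moment of backlog only a constant number of times. The scales~$\lambda$ then add up geometrically.

\paragraph{Unpredictable pauses.}
For the lower bound, a stream of unit jobs fills all machines except during rare, short pauses. An offline schedule works on a large job just before a pause and uses all $m$ machines to catch up during the pause. An online algorithm cannot foresee the pause, so each of its large jobs profits from only one machine and waits $m$ times longer.

\paragraph{Comparison with earlier arguments.}
Comparing volumes at the last time a machine was free goes back to Leonardi and Raz~\cite{LR07}, and the tension between idling and backlog drives the lower bounds of~\cite{LR07,CKZ01}. Expressing the cost through threshold workloads is standard for HDF and for the Gittins policy~\cite{BLMP06,SGH20}. Conditioning on the set of jobs in a suffix is familiar from ballot theorems for exchangeable variables~\cite{Tak67}. The new ingredient is the inequality of Theorem~\ref{thm:window}, together with the windows and the exchange on which it rests.

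\subsection{Further Related Work}

Closest to our model is the work of Becchetti et al.~\cite{BLMSV06}. They analyze the multilevel feedback algorithm for unweighted flow time on one machine, with adversarial release times and random sizes, and obtain a constant ratio for a family of size distributions that includes the uniform one. Random order has also been studied for makespan~\cite{AJ21} and for a weighted completion time objective~\cite{GKT15}. In those problems the jobs are presented as a list. On unrelated machines, flow time has no bounded ratio in adversarial order~\cite{GK07}, but speed $1+\varepsilon$ restores a constant~\cite{CGKM09}.

For one server and stationary Poisson arrivals, the Gittins policy minimizes the mean holding cost among policies that do not know the future~\cite{GGW11,SH21}. For several servers and unit weights, SRPT and Gittins are optimal up to additive terms that depend on the load~\cite{GSH18,SGH20}. Hong and Scully~\cite{HS24} extend the additive bounds to renewal arrivals whose mean residual interarrival time is bounded. These results show optimality in heavy traffic, which ours do not. Our guarantee is instead multiplicative, needs neither stationarity nor stability, and holds against knowledge of future arrivals. A monotone Gittins policy without rounding appears in~\cite{SGH21}.

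\section{Preliminaries}\label{sec:prelim}

Sizes and weights are positive. We write $r_j$ for the time of the slot to which $\pi$ assigns job~$j$. Several slots may have the same time, and Rounded HDF breaks the resulting ties by a fixed order. A job is \emph{active} during $[r_j,C_j)$. At each time, a schedule runs some active jobs on distinct machines, and its cost is the integral of the total weight of the active jobs. For the upper bounds we scale all sizes and speeds so that the speeds sum to~$1$. The proof uses only that consecutive classes differ by a factor of two, so after also scaling the weights we may keep the classes as powers of two. Time ranges over~$\mathbb{R}$, and $|G|$ is the Lebesgue measure of a set~$G$ of times. Sums over $d$ or~$\lambda$ range over all integer powers of two.

Let $x=(x_j)$ give each job a nonnegative amount of \emph{work} that does not depend on~$\pi$. For a set~$S$ of jobs, let $x(S)=\sum_{j\in S}x_j$. For an interval~$I$, let $X(I)$ be the total work of the jobs with $r_j\in I$; we abbreviate $X([s,t])$ to $X[s,t]$. The \emph{pooled machine} has speed~$1$ and processes this work in the order of the slots, without preemption and without unnecessary idling. Its unfinished work at time~$t$ is
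\begin{equation}\label{eq:workload}
  V(t)=\max_{s\le t}\,\bigl(X[s,t]-(t-s)\bigr)\,.
\end{equation}
If $\idle(s,t)$ is its idle time between $s$ and~$t$, then
\begin{equation}\label{eq:balance}
  V(t)=V(s)+X(s,t]-(t-s)+\idle(s,t)\,.
\end{equation}
When $x_j\le p_j$, we regard the first $x_j$ units of job~$j$ as its work. By~\eqref{eq:workload}, every schedule on the $m$ machines has at least $V(t)$ released and unfinished work at time~$t$.

\section{Loaded Windows}\label{sec:windows}

In this section we bound the cost of Rounded HDF for a fixed assignment. This reduces Theorem~\ref{thm:main} to an inequality about the pooled machine, which we prove in Section~\ref{sec:random}.

\begin{definition}\label{def:window}
For $\lambda>0$ and a time~$t$, the \emph{window} $I_\lambda(t)$ is the interval $[s,t]$ for the smallest $s\le t$ with
\begin{equation}\label{eq:window}
  (t-s)-X[s,t]\le10m\lambda\,.
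\end{equation}
Its \emph{count} $q_\lambda(t)$ is the minimum of~$m$ and the number of jobs with $r_j\in I_\lambda(t)$ and $x_j\ge\lambda$. We set
\[
  \Psi(t)=\sum_\lambda\lambda\,q_\lambda(t)\,.
\]
\end{definition}

As a function of~$s$, the left-hand side of~\eqref{eq:window} is left-continuous, jumps only upwards, and tends to infinity as $s\to-\infty$. So the smallest~$s$ exists and satisfies~\eqref{eq:window} with equality, that is,
\begin{equation}\label{eq:length}
  |I_\lambda(t)|=X(I_\lambda(t))+10m\lambda\,.
\end{equation}

\paragraph{Leftover jobs.}
Let $x_j\le p_j$ for all~$j$, and fix a schedule. A job is \emph{urgent} if it has been released and has received less than $x_j$ processing. The schedule \emph{prioritizes}~$x$ if, whenever $k$ jobs are urgent, the $\min\{k,m\}$ fastest machines run urgent jobs. Let $U(t)$ be its released and unfinished work at time~$t$.

\begin{lemma}\label{lem:leftover}
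If a schedule prioritizes~$x$, then the following hold at every time~$t$.
\begin{enumerate}[(i)]
\item Every set~$S$ of at most $m$ urgent jobs satisfies $x(S)\le4\Psi(t)$.
\item $U(t)\le V(t)+4\Psi(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{waste rate} is the total speed of the machines that do not run urgent jobs. Let $\omega(s,u)$ be its integral over $[s,u]$. When the waste rate is positive, fewer than $m$ jobs are urgent, and each of them runs at least as fast as every wasted machine. Hence
\begin{equation}\label{eq:waste}
  \omega(r_j,u)\le mx_j\qquad\text{if $j$ is urgent at time~$u$.}
\end{equation}
For a time~$u$, let $b(u)$ be the smallest $s\le u$ with $\omega(s,u)=0$. It exists because the waste rate is~$1$ before the first slot. Let $S(u)$ be the set of jobs that are released before $b(u)$ and urgent at $b(u)$. The waste rate is positive at times arbitrarily shortly before $b(u)$, so $S(u)$ has fewer than $m$ jobs. For $u\le t$, counting the work released and processed from $b(u)$ on gives
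\begin{equation}\label{eq:lag}
  U(t)\le x(S(u))+X[b(u),t]-(t-b(u))+\omega(u,t)\,.
\end{equation}

Call a job~$j$ \emph{recent} if $r_j\le t$, $x_j>0$, and $\omega(r_j,t)\le2mx_j$. We claim that every set of at most $m$ recent jobs has work at most $4\Psi(t)$. By~\eqref{eq:waste}, the jobs that are urgent at~$t$ and the jobs of $S(t)$ are recent. So the claim gives~(i), and with~\eqref{eq:workload} and~\eqref{eq:lag} for $u=t$ it gives~(ii).

For a recent job~$j$, let $\lambda_j$ be the power of two with $\lambda_j\le x_j<2\lambda_j$, and call~$j$ \emph{covered} if $r_j\in I_{\lambda_j}(t)$. A set of at most $m$ covered jobs contains at most $q_\lambda(t)$ jobs with $\lambda_j=\lambda$, so its work is at most $2\Psi(t)$. It remains to show that $mx_j\le2\Psi(t)$ when $j$ is a recent, uncovered job of maximum work.

Let $i\in S(r_j)$. There is no waste between $b(r_j)$ and~$r_j$, so~\eqref{eq:waste} gives $\omega(r_i,t)\le mx_i+2mx_j$. If $x_i\ge2x_j$, then $i$ is recent, and it is covered by the choice of~$j$. Thus $x(S(r_j))\le2\Psi(t)+2mx_j$. Since $j$ is uncovered, the time $b(r_j)\le r_j$ lies before $I_{\lambda_j}(t)$ and violates~\eqref{eq:window}. Using~\eqref{eq:lag} with $u=r_j$ and $U(t)\ge0$, we obtain
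\[
  5mx_j<10m\lambda_j<(t-b(r_j))-X[b(r_j),t]\le x(S(r_j))+\omega(r_j,t)\le2\Psi(t)+4mx_j\,.
\]
Hence $mx_j<2\Psi(t)$, which proves the claim.
\end{proof}

For a single assignment, $\int\Psi$ can be arbitrarily larger than $\int V$. The following theorem says that this does not happen on average. It is the only place where the upper bounds use the random order.

\begin{theorem}\label{thm:window}
There is an absolute constant~$C$ such that, for all slots, all nonnegative work amounts, and a uniformly random assignment,
\[
  \E\int\Psi(t)\dd t\le Cm\cdot\E\int V(t)\dd t\,.
\]
\end{theorem}

We first derive our main result from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each power of two~$d$, let $x^d_j=p_j$ if the class of~$j$ is at least~$d$, and let $x^d_j=0$ otherwise. Rounded HDF prioritizes every~$x^d$. Let $V_d$, $\Psi_d$, and~$U_d$ be the corresponding functions.

In any schedule, an active job of class~$c$ has weight at least $c=\frac12\sum_{d\le c}d$ times its remaining size. Summing over the jobs and integrating yields
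\begin{equation}\label{eq:opt}
  \OPT(\pi)\ge\frac12\sum_dd\int V_d(t)\dd t\,.
\end{equation}

When Rounded HDF runs a job, that job is among the first $m$ active jobs of its class. It stays there until it completes, because later arrivals are placed behind it. So each class has at most $m$ active jobs that have been started. By Lemma~\ref{lem:leftover}, the original sizes of the active jobs of class~$d$ therefore sum to at most $U_d(t)+4\Psi_d(t)\le V_d(t)+8\Psi_d(t)$. Their densities are below~$2d$, so the cost of the algorithm is at most
\begin{equation}\label{eq:alg}
  2\sum_dd\int\bigl(V_d(t)+8\Psi_d(t)\bigr)\dd t\,.
\end{equation}
By Theorem~\ref{thm:window} and~\eqref{eq:opt}, this has expectation at most $4(1+8Cm)\cdot\E[\OPT(\pi)]$.
\end{proof}

\section{Loaded Windows in Random Order}\label{sec:random}

We prove Theorem~\ref{thm:window} one scale at a time. Fix $\lambda>0$, write $I(t)$ and $q(t)$ for $I_\lambda(t)$ and $q_\lambda(t)$, and call a job \emph{large} if $x_j\ge\lambda$. Set
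\[
  a=\lambda/8\,,\qquad G=\{u:V(u)\ge a\}\,,\qquad\gamma=2^{-15}\,.
\]
Let $M(t)$ be the middle third of $I(t)$. The time~$t$ is \emph{good} if
\begin{equation}\label{eq:good}
  t\in G\qquad\text{or}\qquad|G\cap M(t)|\ge\gamma\,\frac{q(t)}{m}\,|I(t)|\,.
\end{equation}
A window is \emph{long} if its length is at least $1000m\lambda$, and \emph{short} otherwise. We show that a time with a long window is good with constant probability (Section~\ref{sec:exchange}), and that $G$ pays for all good times (Section~\ref{sec:covering}).

\subsection{Exchange}\label{sec:exchange}

\begin{lemma}\label{lem:exchange}
Every time~$t$ satisfies
$\E\bigl[q(t)\,\bone_{\{I(t)\text{ is long}\}}\bigr]\le65\cdot\E\bigl[q(t)\,\bone_{\{t\text{ is good}\}}\bigr]$.
\end{lemma}

\begin{proof}
Permuting the jobs among the slots in $I(t)$ does not change $X[s,t]$ for any~$s$ at or before the start of $I(t)$. It therefore changes neither $I(t)$ nor $q(t)$. So the assignments are partitioned into \emph{orbits}. Within an orbit, the window~$I$, the set~$J$ of jobs released in it, and the assignment outside it are fixed, and every bijection from~$J$ to the slots in~$I$ occurs once.

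Fix an orbit with a long window and with count $q\ge1$. Let $L=|I|$, and let $M$ be the middle third of~$I$. It suffices to show that $t$ is good for a fraction $g\ge1/65$ of the assignments in this orbit.

\emph{The exchange.} Fix distinct large jobs $i_1,\dots,i_q\in J$. Draw independent \emph{samples} $(j_1,z_1),\dots,(j_q,z_q)$ uniformly from the set
\[
  \{(j,z):j\in J,\ 0\le z<x_j\}\,,
\]
whose total length is $X(I)\le L$ by~\eqref{eq:length}. For every~$k$ such that $j_k$ is not large and $j_k\notin\{j_1,\dots,j_{k-1}\}$, exchange the slots of $i_k$ and~$j_k$. This turns an assignment~$\pi$ into an assignment~$\pi'$ of the same orbit. The exchanged pairs are disjoint and do not depend on~$\pi$. Hence $\pi'$ is uniform in the orbit if $\pi$ is.

We show that for each fixed~$\pi$ under which $t$ is not good, $t$ is good under~$\pi'$ with probability at least $1/64$. This gives $g\ge(1-g)/64$, and thus $g\ge1/65$. From now on, unprimed quantities refer to such a~$\pi$ and primed ones to~$\pi'$.

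\emph{Clean times.} Since $V(t)<a$, the pooled machine processes more than $X(I)-a$ work during~$I$. By~\eqref{eq:length}, its idle time in~$I$ is less than $10m\lambda+a=(80m+1)a$. Call $u\in M$ \emph{clean} if the machine is busy at~$u$ and neither $u$ nor $u-a$ lies in~$G$. We have $|G\cap M|<\gamma L$ and $L\ge8000ma$, so the clean times have measure at least
\[
  L/3-(80m+1)a-2\gamma L-a\ge L/4\,.
\]
Let $j$ be the job in process at a clean time~$u$. If $r_j\le u-a$, then the machine spends all of $[u-a,u]$ on work released by time $u-a$, which contradicts $V(u-a)<a$. So $j$ has received less than~$a$ processing by time~$u$, and its remaining work is at most $V(u)<a$. Thus
\begin{equation}\label{eq:clean}
  u-a<r_j\le u\qquad\text{and}\qquad x_j<2a\,.
\end{equation}
In particular, $j$ belongs to~$J$ and is not large.

A sample $(j,z)$ \emph{hits} the time at which the pooled machine, under~$\pi$, has been running~$j$ for $z$ time units. Each sample hits a given set of clean times of measure~$\mu$ with probability $\mu/X(I)\ge\mu/L$.

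\emph{The effect of a hit.} Cut~$M$ at the release times of $i_1,\dots,i_q$ under~$\pi$, and also each time another $4a$ units of idle time have accumulated. These are at most $m+20m$ cuts. Apart from its endpoints and the cuts, $M$ is thus divided into at most $Z:=32m$ open intervals, which we call \emph{parts}.

Suppose that a sample hits a clean time~$u$ in some part, and let $v\ge u$ lie in the same part. We claim that $v\in G'$. The sampled job~$j$ is not large, so either this sample or an earlier one moves a large job into its slot. Hence $X'[r_j,u]\ge8a$. None of $i_1,\dots,i_q$ is released in $(u,v]$ under~$\pi$, so no slot in this interval loses work. By~\eqref{eq:balance},
\[
  X'(u,v]-(v-u)\ge X(u,v]-(v-u)=V(v)-V(u)-\idle(u,v)\ge-5a\,.
\]
Together with~\eqref{eq:workload} and~\eqref{eq:clean}, this gives $V'(v)\ge X'[r_j,v]-(v-r_j)\ge8a-a-5a\ge a$, as claimed.

\emph{Counting hits.} Divide the clean times of each part, from left to right, into \emph{blocks} of measure $L/(8Z)$, and discard a smaller remainder. The discarded times have measure at most $L/8$, so there are at least $Z$ blocks. Keep exactly $Z$ of them. A block is \emph{hit} if some sample hits its earlier half, where halves are taken by measure. Its later half then lies in~$G'$.

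Each block is hit with probability at least $1-(1-\frac1{16Z})^q\ge\frac q{32Z}$. The number~$H$ of blocks that are hit therefore satisfies $\E[H]\ge q/32$. Since $H\le q$, we have $H\ge q/64$ with probability at least $1/64$. In that case
\[
  |G'\cap M|\ge\frac q{64}\cdot\frac L{16Z}=\gamma\,\frac qm\,L\,,
\]
so $t$ is good under~$\pi'$.
\end{proof}

\subsection{Covering}\label{sec:covering}

\begin{lemma}\label{lem:covering}
For every assignment, $\displaystyle\int q(t)\,\bone_{\{t\text{ is good}\}}\dd t\le(1+7/\gamma)\,m\,|G|$.
\end{lemma}

\begin{proof}
The times in~$G$ contribute at most $m|G|$. Let $\mathcal W$ be the family of windows $I(t)$ for which $q(t)\ge1$ and the second condition in~\eqref{eq:good} holds. The count of a window depends only on the interval, so we write it as $q(I)$. It is monotone under inclusion.

We select windows from~$\mathcal W$ one at a time. A window is \emph{available} if its middle third is disjoint from the middle thirds of all selected windows. Among the available windows of maximum count, we select one whose length is at least half the supremum of their lengths. Every window in~$\mathcal W$ contains a slot, and its length lies between $10m\lambda$ and $10m\lambda+\sum_jx_j$. So after finitely many steps no window is available.

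Let $I\in\mathcal W$, and let $I^*$ be the first selected window whose middle third meets that of~$I$. Then $I$ was available when $I^*$ was selected, so $q(I^*)\ge q(I)$. Suppose that $|I^*|\le|I|/3$. Then $I^*\subseteq I$, so the counts are equal, and the selection rule gives $|I^*|\ge|I|/2$, a contradiction. Hence $|I|<3|I^*|$, and $I$ lies in the interval that has the same center as~$I^*$ and seven times its length.

Since $t\in I(t)$, the times whose windows we put in~$\mathcal W$ contribute at most $\sum_{I^*}7|I^*|\,q(I^*)$, where the sum ranges over the selected windows. Their middle thirds are disjoint, so by~\eqref{eq:good} this is at most $(7m/\gamma)|G|$.
\end{proof}

\subsection{Summing over the Scales}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Each large job is released in a short window $I(t)$ for a set of times~$t$ of measure at most $1000m\lambda$. The pooled machine runs each large job for at least $\lambda/2$ time units during which the remaining work of that job is at least~$a$. So there are at most $2|G|/\lambda$ large jobs, and short windows contribute at most $2000m|G|$ to $\int q(t)\dd t$. For long windows, we integrate Lemma~\ref{lem:exchange} over~$t$ and apply Lemma~\ref{lem:covering}. Altogether,
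\[
  \E\int q_\lambda(t)\dd t\le\bigl(2000+65(1+7/\gamma)\bigr)m\cdot\E|G|
  \le2^{24}m\cdot\E\int\bone_{\{V(t)\ge\lambda/8\}}\dd t\,.
\]
Multiply by~$\lambda$ and sum over all powers of two. As $\sum_{\lambda\le8V(t)}\lambda\le16V(t)$, the theorem follows with $C=2^{28}$.
\end{proof}

\section{Lower Bounds and Extensions}

We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and Theorem~\ref{thm:stochastic} in Section~\ref{sec:stochastic}. Section~\ref{sec:rounding} shows that Theorem~\ref{thm:main} fails without the rounding.

\subsection{The Dependence on the Number of Machines}\label{sec:lower}

In this subsection every machine has speed~$1$ and every job has weight~$1$. Let
\[
  B=640m\,,\qquad g_k=B^{2k}\quad(k=1,\dots,m)\,,\qquad R=(mg_m)^2\,,
\]
and let $T$ be a multiple of $8B^m$ that is sufficiently large in terms of~$m$.

Time consists of $T$ \emph{rounds}, each with $2R$ \emph{steps} of length~$1$. Let $N=2RT$ be the total number of steps. There are $m$ slots at the beginning of each step. Each round independently receives at most one \emph{pause}, which contains no slots and postpones all later steps. With probability $B^{-k}$, the round receives a pause of \emph{type}~$k$, which has length~$g_k$. A pause is inserted after a uniformly random one of the last $R$ steps of its round.

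For each $k=1,\dots,m$, there are $n_k=T/(8B^k)$ jobs of size $mg_k$, which we call \emph{big jobs of type~$k$}. All other jobs have size~$1$. The jobs are assigned to the $mN$ slots uniformly at random and independently of the pauses. Expectations below are over both the pauses and the assignment.

\begin{lemma}\label{lem:offline}
$\E[\OPT]\le9mN$.
\end{lemma}

\begin{proof}
Consider a round with a pause of type~$k$. If a big job of type~$k$ from an earlier round is unfinished, run one such job on machine~$1$ during the $mg_k\le R$ steps before the pause. Use all other capacity for unit jobs. After the last round, complete the remaining big jobs one by one on machine~$1$.

Running a big job of type~$k$ creates a backlog of at most $mg_k$ unit jobs, which the pause clears. This backlog costs at most $mg_k(mg_k+g_k)\le2R$. So the unit jobs cost at most $mN+2RT=(m+1)N$ in total.

Let $Q_{k,v}$ be the number of active big jobs of type~$k$ at the end of round~$v$. Let $v'\le v$ be the last round that begins with no unfinished job of type~$k$ from earlier rounds. Every pause of type~$k$ in rounds $v'+1,\dots,v$ is used to complete such a job. For $i=\lfloor(v-v')/B^k\rfloor$ we therefore have $Q_{k,v}\le A_i-D_i$. Here $A_i$ counts the releases of type~$k$ in the last $\min\{v,(i+1)B^k\}$ rounds up to~$v$, and $D_i$ counts the pauses of type~$k$ in the last $iB^k$ rounds up to~$v$.

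For each fixed~$i$ with $iB^k<v$, these two variables are independent. The variable~$D_i$ is binomial with mean~$i$, so $\E[2^{-D_i}]\le e^{-i/2}$. Let $f$ be the fraction of the slots that lie in the rounds counted by~$A_i$. Any $\ell$ given jobs all fall into these slots with probability at most~$f^\ell$, so $\E[2^{A_i}]\le(1+f)^{n_k}\le e^{(i+1)/8}$. Hence
\[
  \E\bigl[2^{Q_{k,v}}\bigr]\le\sum_{i\ge0}e^{(i+1)/8-i/2}\le4\,,
\]
which implies $\E[Q_{k,v}+1]\le4$ and $\E[Q_{k,v}^2]\le8$.

Round~$v$ lasts at most $3R$, and at most $Q_{k,v}+1$ jobs of type~$k$ are active during it. So the big jobs cost at most $12mRT=6mN$ in expectation during the rounds. Afterwards they cost at most $mg_m\cdot\E[(\sum_kQ_{k,T})^2]\le8m^3g_m\le N$. The total is at most $(7m+2)N\le9mN$.
\end{proof}

\begin{lemma}\label{lem:online}
The cost~$F$ of every deterministic online algorithm satisfies $\E[F]\ge m^2N/1024$.
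\end{lemma}

\begin{proof}
We may assume that $\E[F]\le m^2N$. Let $Y$ be the total processing that big jobs receive during the steps. We first show that $Y$ is small.

Let $b_i$ be the unfinished volume of unit jobs at the end of step~$i$, before any further release. Then $F\ge\sum_ib_i$. Also $F\ge b_N^2/(2m)$, because this volume decreases at rate at most~$m$. During a step, the volume grows by at least the processing given to big jobs minus the number of big jobs released in the step. During a pause after step~$i$, it falls by at most~$b_i$. Therefore
\[
  Y\le\sum_kn_k+b_N+\sum_{i\,:\,\text{a pause follows step }i}b_i\,.
\]
The value~$b_i$ is determined by the assignment and the pauses before step~$i$. A round has a pause with probability at most $2/B\le1/2$. Given this information, a pause thus follows step~$i$ with probability at most $4/(BR)$. So the last sum has expectation at most $4\,\E[F]/(BR)\le8m^2T/B$. Moreover, $\sum_kn_k\le T/B$, and $\E[b_N]\le\sqrt{2m^3N}\le m^2T/B$ for large~$T$. Hence $\E[Y]\le10m^2T/B$.

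Call a big job \emph{rushed} if it receives at least half of its size during steps. The expected number of rushed jobs of type~$k$ is at most
\[
  \frac{2\,\E[Y]}{mg_k}\le\frac{160m}{B^{k+1}}\,n_k\le\frac{n_k}4\,.
\]

Let $h_k=mB^k/32$. A job of type~$k$ that is released in round~$v$ is \emph{stalled} if rounds $v,\dots,v+h_k-1$ exist and their pauses have total length less than $mg_k/2$. These rounds fail to exist with probability at most $h_k/T\le1/16$. They contain a pause of type greater than~$k$ with probability at most $2h_kB^{-k-1}\le1/16$. Their other pauses have expected total length at most $2h_kB^k=mg_k/16$, so by Markov's inequality this length reaches $mg_k/2$ with probability at most $1/8$. The job is therefore stalled with probability at least $3/4$.

In expectation, at least $n_k/2$ jobs of type~$k$ are stalled and not rushed. Each of them is active throughout $h_k-1\ge h_k/2$ rounds, so its flow time is at least $Rh_k$. Thus
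\[
  \E[F]\ge\sum_{k=1}^m\frac{n_k}2\,Rh_k=\frac{m^2RT}{512}=\frac{m^2N}{1024}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:online} extends to randomized algorithms by averaging over their random choices. With Lemma~\ref{lem:offline}, it gives $\E[F]\ge(m/9216)\cdot\E[\OPT]$. The same inequality must then hold conditioned on some fixed choice of the pauses, and this choice defines the slots of a hard input. The set of jobs does not depend on it.

For the second statement, treat $m\ge2$ as a free parameter and use the same inputs. Machine~$1$ runs every job at speed~$1$. Machine~$2$ runs unit jobs at speed $m-1$ and cannot run big jobs. The proof of Lemma~\ref{lem:online} uses only that the total processing rate is at most~$m$ and that no big job runs faster than~$1$. The schedule of Lemma~\ref{lem:offline} runs big jobs only on machine~$1$, and machine~$2$ can complete, in each unit of time, the unit jobs of the other $m-1$ machines. Both lemmas therefore still hold, and the ratio is at least $m/9216$ for every~$m$.
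\end{proof}

\subsection{Unknown Sizes}\label{sec:stochastic}

We return to speeds that sum to~$1$. Consider a job with weight~$w$ and random size~$P$. For each power of two~$d$, let $y_d\in[0,\infty]$ be the largest maximizer of the upper semicontinuous function
\[
  f_d(y)=w\Pr[P\le y]-d\,\E[\min\{P,y\}]\,.
\]
This is the stopping problem that underlies the Gittins index~\cite{GGW11}. Since $f_d-f_{2d}$ is nondecreasing, we have $y_{2d}\le y_d$. Since $P$ is bounded away from zero, $y_d=0$ for large~$d$. Finally, $f_d(y_d)\ge w-d\,\E[P]$ shows that $\Pr[P\le y_d]\to1$ as $d\to0$.

The \emph{class} of an active job that has received $e$ units of processing is the largest~$d$ with $y_d>e$. It never increases, and almost surely it changes only finitely often. Our policy orders the active jobs by decreasing class and, within a class, by the time at which they entered it, with fixed tie-breaking. It runs the $i$th job on the $i$th fastest machine.

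Let $x^d=\min\{P,y_d\}$, and let $z^d=x^d-x^{2d}$ be the processing that the job needs while in class~$d$. The next lemma replaces the density bounds in the proof of Theorem~\ref{thm:main}. Its first inequality is a discretized form of a known identity for the Gittins index~\cite{SGH20,SH21}.

\begin{lemma}\label{lem:gittins}
Let $e\ge0$ satisfy $\Pr[P>e]>0$, and let $c$ be the class after $e$ units of processing. Then
\[
  \frac12\sum_dd\;\E\bigl[(x^d-e)^+\bigm|P>e\bigr]\;\le\;w\;\le\;2\sum_{d\le c}d\;\E\bigl[z^d\bigm|P>e\bigr]\,.
\]
\end{lemma}

\begin{proof}
For $d\le c$, let $e_d=\max\{e,y_{2d}\}\le y_d$ and $\zeta^d=x^d-\min\{P,e_d\}$. Up to a null set, the events $\{e_d<P\le y_d\}$ partition $\{P>e\}$.

The inequality $f_d(y_d)\ge f_d(e_d)$ says that $w\Pr[e_d<P\le y_d]\ge d\,\E[\zeta^d]$. As $\zeta^d=0$ when $P\le e$, summing gives $w\ge\sum_{d\le c}d\,\E[\zeta^d\mid P>e]$. When $P>e$, we have $(x^d-e)^+=\sum_{d\le d'\le c}\zeta^{d'}$, and hence $\sum_dd\,(x^d-e)^+=2\sum_{d\le c}d\,\zeta^d$. This proves the first inequality.

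The inequality $f_{2d}(y_{2d})\ge f_{2d}(y_d)$ says that $w\Pr[y_{2d}<P\le y_d]\le2d\,\E[z^d]$. We claim that
\begin{equation}\label{eq:piece}
  w\Pr[e_d<P\le y_d\mid P>e]\le2d\,\E[z^d\mid P>e]\qquad\text{for all }d\le c\,.
\end{equation}
Note that $z^d=0$ when $P\le y_{2d}$. For $d<c$ we have $y_{2d}>e$, so it suffices to divide by $\Pr[P>e]$. For $d=c$, dividing by $\Pr[P>y_{2c}]$ gives $w\Pr[P\le y_c\mid P>y_{2c}]\le2c\,\E[z^c\mid P>y_{2c}]$. Now raise the threshold in the condition from $y_{2c}$ to~$e$. The left-hand side does not increase. The right-hand side does not decrease, because $z^c$ is a nondecreasing function of~$P$. This proves~\eqref{eq:piece}, and summing over~$d$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
Use the realized values $x^d_j$ as work amounts, and define $V_d$ and~$\Psi_d$ accordingly. Fix any policy and a time~$t$. Given the assignment and everything observed up to~$t$, the size of an active job~$j$ that has received $e_j$ processing is distributed as $P_j$ conditioned on $P_j>e_j$. So Lemma~\ref{lem:gittins} applies to every active job.

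By its first inequality, the expected active weight is at least $\frac12\sum_dd$ times the expected unfinished $x^d$-work, and this work is at least $V_d(t)$. The expected cost of every policy is therefore at least the expectation of the right-hand side of~\eqref{eq:opt}.

A job is urgent for~$x^d$ exactly when it is active and has class at least~$d$. Our policy thus prioritizes every~$x^d$; let $U_d(t)$ be its unfinished $x^d$-work. By the second inequality of Lemma~\ref{lem:gittins}, its expected active weight is at most $2\sum_dd\,\E[Z_d(t)]$, where $Z_d(t)$ is the sum of $z^d_j$ over the jobs that are urgent for~$x^d$. The amount $z^d_j$ is entirely unprocessed unless $j$ is in class~$d$ and has been run there. As in the proof of Theorem~\ref{thm:main}, there are at most $m$ such jobs. Lemma~\ref{lem:leftover} gives $Z_d(t)\le U_d(t)+4\Psi_d(t)\le V_d(t)+8\Psi_d(t)$. So the expected cost of our policy is at most the expectation of~\eqref{eq:alg}.

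Conditioned on all realized sizes, the work amounts are fixed and the assignment is uniform. Theorem~\ref{thm:window} therefore applies and again yields the factor $4(1+8Cm)$.
\end{proof}

\subsection{The Role of Rounding}\label{sec:rounding}

The rounding limits the number of started jobs of similar density. Without it, random order alone is not enough.

\begin{observation}
On a single machine, HDF with exact densities has ratio $\Omega(\log n)$ in random order.
\end{observation}

\begin{proof}
Take slots at times $0,1,\dots,n-1$ and jobs of size $1+1/n$ with distinct weights in $[1,2]$. Processing the jobs in release order gives each a flow time of at most~$2$, so $\OPT\le4n$. For $1\le\ell\le n-k$, the job released at time~$k$ is the lightest of those released at times $k,\dots,k+\ell-1$ with probability $1/\ell$. In that case a denser job is active throughout $[k+1,k+\ell)$, so HDF has not completed the job by time $k+\ell$. Its expected flow time is thus at least $\sum_{\ell=1}^{n-k}1/\ell$, and the expected cost of HDF is $\Omega(n\log n)$.
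\end{proof}

\section*{AI Declaration}

The results, proofs, and text of this paper were produced by Claude, an AI model. They have not been independently refereed.

\end{document}
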